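\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Construction}[Theorem]{Construction}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\begin{center}
{\Large\bf Optimal optical orthogonal signature pattern codes of weight three for all large even orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
For $\lambda\in\{2,3\}$, the exact size of an optimal $(m,n,3,\lambda,1)$ optical orthogonal signature pattern code is determined for all but finitely many pairs $(m,n)$ with $mn$ even. No exceptions are needed when $m$ and $n$ have the same odd $2$-adic valuation. Pan, Feng, Wang and Wang solved the case $m,n\equiv2\pmod 4$ and conjectured a formula for all $mn\equiv0\pmod4$. For large $mn$, their formula is shown to hold if one of $m,n$ is not divisible by $4$, and to be too large by an amount linear in $mn$ if $4\mid m$, $4\mid n$ and $64\mid mn$.

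\section{Introduction}

Optical orthogonal signature pattern codes supply the two-dimensional signatures used to send images through optical code division multiple access networks \cite{K,YK}. Identify an $m\times n$ binary matrix with its support in $A=\Z_m\times\Z_n$. An $(m,n,k,\lambda,\lambda_c)$ \emph{optical orthogonal signature pattern code} (OOSPC) is then a family of $k$-subsets of $A$, called \emph{codewords}, such that
\begin{enumerate}
\item[(1)] $|X\cap(X+g)|\le\lambda$ for every codeword $X$ and every nonzero $g\in A$;
\item[(2)] $|X\cap(Y+g)|\le\lambda_c$ for all distinct codewords $X,Y$ and every $g\in A$.
\end{enumerate}
The maximum number of codewords is denoted by $\Theta(m,n,k,\lambda,\lambda_c)$, and a code of this size is \emph{optimal}.

For $\lambda=\lambda_c$, Pan and Chang \cite{PC} determined $\Theta(m,n,3,1,1)$, and Chee \cite{C} recently showed that the Johnson bound is asymptotically attained for all fixed $k\ge\lambda+2$. This paper treats the other codes with $k=3$ and $\lambda_c=1$, so $\lambda\in\{2,3\}$ throughout. Put $\omega=0$ if $\lambda=2$, and let $\omega\in\{0,1,4\}$ be the number of subgroups of order $3$ of $A$ if $\lambda=3$.

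When $\gcd(m,n)=1$, these codes are optical orthogonal codes ($\lambda=2$) and conflict-avoiding codes ($\lambda=3$), and their optimal sizes are known for $4\mid mn$ \cite{FWW,FLM,JMJ,LT,MFU,WCF}. For general $m$ and $n$, Sawa and Kageyama \cite{SK} found $\Theta(m,n,3,2,1)=(mn-2)/4$ for $mn\equiv2\pmod4$. The closest earlier result, and the strongest we know of for noncyclic $A$ with $4\mid mn$, is due to Pan, Feng, Wang and Wang.

\begin{Theorem}[\cite{PFWW}]\label{old}
If $m,n\equiv2\pmod4$, then $\Theta(m,n,3,\lambda,1)=\fl{(5mn+4+8\omega)/24}$.
\end{Theorem}

They also gave an upper bound for all $m,n$ \cite[Theorem 1.3]{PFWW} and conjectured that it is attained when $4\mid mn$. For even $m,n$ with $8\mid mn$, that bound is $13mn/64+O(1)$.

Interchanging $m$ and $n$ if necessary, write
$$A=\Z_{2^a}\times\Z_{2^b}\times H,\qquad 0\le a\le b,\qquad v=mn,\qquad h=|H|,\qquad w=2^{b-a}h,$$
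where $2^a$ and $2^b$ are the largest powers of $2$ dividing $m$ and $n$. Multiplication by $2$ permutes the sets $\{x,-x\}$ with $0\ne x\in H$. Let $\kappa$ be the number of cycles of odd length of this permutation, fixed points included. Explicitly, if $H$ has $n_d$ elements of order $d$, and $r_d$ is the least $r\ge1$ with $2^r\equiv\pm1\pmod d$, then
$$\kappa=\sum_{1<d\mid h,\ r_d\ \mathrm{odd}}\frac{n_d}{2r_d}.$$
Let $\delta=1$ if $(a,b)=(2,3)$ and $\omega=0$, and $\delta=0$ otherwise. Section \ref{upper} proves the following bound.

\begin{Theorem}\label{main1}
For all positive integers $m,n$ we have $\Theta(m,n,3,\lambda,1)\le B(m,n,\lambda)$, where
$$B(m,n,\lambda)=\left\{\begin{array}{ll}
\fl{\frac{3v-3-2\kappa+8\omega}{12}}, & a=b=0;\\[0.5em]
\frac{v-2}{4}, & a=0,\ b=1;\\[0.5em]
\fl{\frac{7v+4+16\omega}{32}}, & a=0,\ b\ge2;\\[0.5em]
\fl{\frac{13v+40+32\omega}{64}}, & a=1,\ b\ge2;\\[0.5em]
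\fl{\frac{6v+h+5+10\omega}{30}}, & a=b\text{ odd};\\[0.5em]
\fl{\frac{6v+w+10+10\omega}{30}}, & 3\le a<b,\ a\text{ odd};\\[0.5em]
\fl{\frac{12v+3h+45-10\kappa+40\omega}{60}}, & 2\le a=b,\ a\text{ even};\\[0.5em]
\fl{\frac{18v+2w+5h+45+30\omega}{90}}-\delta, & 2\le a<b,\ a\text{ even},\ b\text{ odd};\\[0.5em]
\fl{\frac{36v+4w+5h+135-30\kappa+120\omega}{180}}, & 2\le a<b,\ a\text{ and }b\text{ even}.
\end{array}\right.$$
\end{Theorem}

The third and fourth lines restate bounds from \cite{PFWW}; what is new in those cases is that they are attained. Section \ref{constr} contains two constructions. The first is a quadrupling construction, of the kind asked for in \cite[Section 6]{PFWW}. It extends Theorem \ref{old}, which is the case $a=b=1$, as follows.

\begin{Theorem}\label{main2}
If $a=b$ is odd, or if $a=b$ is even and $\kappa\le\omega+2$, then $\Theta(m,n,3,\lambda,1)=B(m,n,\lambda)$.
\end{Theorem}

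The second construction is probabilistic. In Section \ref{det} it yields the main result.

\begin{Theorem}\label{main3}
There is an absolute constant $v_0$ such that
$$\Theta(m,n,3,\lambda,1)=B(m,n,\lambda)$$
for $\lambda\in\{2,3\}$ and all $m,n$ with $mn$ even and $mn\ge v_0$.
\end{Theorem}

Section \ref{concl} draws the consequences for the conjecture of \cite{PFWW} and states what remains open.

\section{Preliminaries}

\subsection{Codes as packings}

For $0\neq x\in A$, call $[x]=\{x,-x\}$ a \emph{class}. For $S\subseteq A$ put $[S]=\{[x]:x\in S\setminus\{0\}\}$ and $kS=\{kx:x\in S\}$. Let $\Omega=\{x\in A:2x=0\}$ and $q=|\Omega|$, so that $|[A]|=(v+q-2)/2$.

The differences of a $3$-subset $\{0,x,x+y\}$ form the set of classes $\{[x],[y],[x+y]\}$, which we call an \emph{edge}. An edge is one of the following:
\begin{itemize}
\item a \emph{loop} $\{[x]\}$, where $x$ has order $3$;
\item a \emph{pair} $\{[x],[2x]\}$, where $2x\ne0$ and $3x\neq0$;
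\item a \emph{triple}, consisting of three distinct classes $[x],[y],[x+y]$.
\end{itemize}
A \emph{packing} is a family of disjoint edges, in which loops are allowed only if $\lambda=3$. A packing has at most $\omega$ loops. The next statement is the usual difference method (cf.\ \cite{PFWW,SK}).

\begin{Proposition}
$\Theta(m,n,3,\lambda,1)$ is the largest size of a packing.
\end{Proposition}

\begin{proof}
Condition (2) with $\lambda_c=1$ says that distinct codewords have no common difference. A $3$-subset $X$ satisfies $X+g=X$ for some $g\ne0$ exactly when it is a coset of a subgroup of order $3$, that is, when its edge is a loop.
\end{proof}

If $[2x]=[y]$, then $[x]$ is a \emph{half} of $[y]$. The set of all halves of a class $[y]\in[2A]$ is its \emph{fibre}. Distinct classes have disjoint fibres. The fibre containing $[x]$ is $[x+\Omega]$, and it has $q$ classes if $4x\ne0$.

\subsection{Notation and basic propositions}

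Suppose that $b\ge2$. Let $e_1,e_2$ be the standard generators of $\Z_{2^a}$ and $\Z_{2^b}$, and let $A_o$ be the set of elements whose $\Z_{2^b}$-coordinate is odd. Define a subgroup $K$ of index at most $8$ and three of its cosets by
$$\begin{array}{lllll}
K=8A,&C_1=e_2+K,&C_2=3e_2+K,&C_3=4e_2+K,&\text{if }a=0;\\
K=2A,&C_1=e_2+K,&C_2=e_1+e_2+K,&C_3=e_1+K,&\text{if }a\ge1.
\end{array}$$
Then $C_1+C_2+C_3=K$ and $C_3=-C_3$. The set $A_o$ contains no involution, and $[A_o]=[C_1]\cup[C_2]$ has $v/4$ classes. If $(a,b)=(0,2)$, then $[C_1]=[C_2]$ and $C_3=K$. Otherwise $C_3\ne K$, and $[C_1]$, $[C_2]$ are disjoint and have $v/8$ classes each.

\begin{Proposition}\label{basic}
Let $b\ge2$.
\begin{enumerate}
\item[$(1)$] For $i\in\{1,2\}$, any two classes of $[C_i]$ have representatives $x,x'\in C_i$ with $x-x'\in2K\cup2C_3$.
\item[$(2)$] If $a=1$ or $(a,b)=(0,3)$, then every fibre in $[A_o]$ is split equally between $[C_1]$ and $[C_2]$, and so $[2C_1]=[2C_2]$. If $a\ge2$, or if $a=0$ and $b\ge4$, then every fibre meeting $[C_i]$ lies in $[C_i]$, for $i=1,2,3$.
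\item[$(3)$] $|[2C_1]|=|[2C_2]|$. If $a\ge2$, then $2C_1,2C_2,2C_3$ partition $2A\setminus4A$ and $|[2C_i]|=v/32+j_i/2$, where $(j_1,j_2,j_3)$ is $(1,1,1)$ if $a=b=2$, is $(0,0,2)$ if $a=2<b$, and is $(0,0,0)$ if $a\ge3$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) If $a=0$, then $K\cup C_3=4A$, so $2K\cup2C_3=K$. If $a\ge1$, then $K\cup C_3=A\setminus A_o$. Write $x-x'=2t$. If $t\in A_o$, replace $x'$ by $-x'\in C_i$, and note that $x+x'=2(t+x')$ with $t+x'\notin A_o$.

(2) In the first case $C_3$ contains an involution, and adding it interchanges $[C_1]$ and $[C_2]$ while preserving fibres. In the second case $\Omega\subseteq K$.

(3) The automorphism that fixes $e_1$ and $H$ and sends $e_2$ to $3e_2$ (if $a=0$) or to $e_1+e_2$ (if $a\ge1$) maps $C_1$ to $C_2$. For $a\ge2$, the sets $2C_i$ are the three nontrivial cosets of $4A$ in $2A$. Each is closed under negation and has $v/16$ elements, of which $j_i$ are involutions.
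\end{proof}

Two results on matchings are needed. The first is Pippenger's theorem. It is stated in \cite[Theorem 4.7.1]{AS} for covers; deleting overlapping edges from a nearly perfect cover gives the form below.

\begin{Theorem}\label{pip}
For all $c\ge1$ and $\varepsilon>0$ there are $\gamma>0$ and $d_0$ with the following property. Let $N\ge d\ge d_0$. Suppose that in a $3$-uniform hypergraph on $N$ vertices all degrees are less than $cd$, all but $\gamma N$ degrees lie between $(1-\gamma)d$ and $(1+\gamma)d$, and any two vertices lie in fewer than $\gamma d$ common edges. Then some matching covers all but at most $\varepsilon N$ vertices.
\end{Theorem}

The second is due to Montgomery \cite[Lemma 2.8]{Mo} for $r=k$. Smaller $r$ is obtained by deleting vertices of $Z$; see also \cite[Lemma 2.3]{NP}.

\begin{Lemma}\label{template}
For all large $k$ and $0\le r\le k$ there is a bipartite graph of maximum degree at most $40$ with parts $X$ and $Y\sqcup Z$, where $|X|=3k$, $|Y|=2k$ and $|Z|=k+r$, which has a perfect matching after any $r$ vertices of $Z$ are deleted.
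\end{Lemma}

\section{Upper bound on the size of $(m,n,3,\lambda,1)$-OOSPCs}\label{upper}

\subsection{General upper bound}

If a packing $\M$ has $N_1$ loops and $N_2$ pairs and leaves $\ell$ classes uncovered, then
\begin{equation}\label{count}
3|\M|=|[A]|+2N_1+N_2-\ell.
\end{equation}
For a subgroup $G$ of $A$, let $\mu(G)$ be the maximum of $2N_1+N_2$ over all packings inside $[G]$, and put $F(G)=|[G]|+\mu(G)$. By \eqref{count},
\begin{equation}\label{general}
\Theta(m,n,3,\lambda,1)\le\fl{F(A)/3}.
\end{equation}
Computing $\mu$ is a matching problem in the graph that joins $[x]$ to $[2x]$. For cyclic groups this graph is a standard tool in the study of conflict-avoiding codes, and the role of its odd cycles in part (1) below is well known \cite{FLS}.

\begin{Lemma}\label{mu}
\begin{enumerate}
\item[$(1)$] $\mu(H)=(h-1)/4-\kappa/2+2\omega$.
\item[$(2)$] If $a=1$ or $b=1$, then $\mu(A)=|[2A]|+\omega$. This value is attained by $\omega$ loops and $|[2A]|-\omega$ pairs.
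\item[$(3)$] If $a\ne1$ and $b\ge2$, then $\mu(A)=|[2A\setminus4A]|+\mu(4A)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The loops are the fixed points of doubling on the $(h-1)/2$ classes of $[H]$. A cycle of length $r$ holds $\fl{r/2}$ disjoint pairs and no more.

(2) Every loop or pair meets $[2A]$, so $N_1+N_2\le|[2A]|$; also $N_1\le\omega$. Some involution lies outside $2A$, so every class of $[2A]$ has a half outside $[2A]$. Take $\omega$ loops, and pair every other class of $[2A]$ with such a half.

(3) All loops lie in $[4A]$, and every pair not contained in $[4A]$ meets $[2A\setminus4A]$. This gives the upper bound. The halves of a class of $[2A\setminus4A]$ lie outside $[2A]$. So any packing in $[4A]$ can be extended by pairing each class of $[2A\setminus4A]$ with a half.
\end{proof}

\begin{Lemma}\label{closed}
If $a\ge1$, then $F(A)=v/2+1+\mu(A)$ and
$$\mu(A)=\left\{\begin{array}{ll}
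\frac{v-4h}{10}+\frac{h-1}{2}+\omega,&a=b\text{ odd};\\[0.4em]
\frac{v-4w}{10}+\frac w2+\omega,&a<b,\ a\text{ odd};\\[0.4em]
\frac{v-h}{10}+\frac32+\mu(H),&a=b\text{ even};\\[0.4em]
\frac{v-w}{10}+1+\frac{w-2h}{6}+\frac{h-1}2+\omega,&a\text{ even},\ b\text{ odd};\\[0.4em]
\frac{v-w}{10}+1+\frac{w-h}{6}+\frac12+\mu(H),&a<b,\ a\text{ and }b\text{ even}.
\end{array}\right.$$
If $a=0$, then $\mu(A)\ge v/6-O(1)$.
\end{Lemma}

\begin{proof}
For $a\ge2$, Proposition \ref{basic}(3) gives $|[2A\setminus4A]|=(|A|-|4A|)/10+(j_1+j_2+j_3)/2$. For $a=0$ and $b\ge2$ we have $|[2A\setminus4A]|=(|A|-|4A|)/6$, with an extra term $1/2$ if $b=2$. Apply Lemma \ref{mu}(3) repeatedly; the sums telescope. If $a$ is odd, the process stops at $\Z_2\times\Z_{2^{b-a+1}}\times H$, of order $4w$. If $a$ is even, it passes through $\Z_{2^{b-a}}\times H$, of order $w$, and stops at $\Z_2\times H$ or $H$. Parts (1) and (2) give the last term. For the final assertion use $\kappa\le h/6+4$, which holds because doubling has at most four fixed points on $[H]$.
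\end{proof}

\subsection{Improved upper bound for two subclasses}

The next two lemmas are essentially contained in \cite[Theorem 1.3]{PFWW}. Short proofs are included for completeness.

\begin{Lemma}\label{weight}
If $a\le1$ and $b\ge2$, then
\begin{equation}\label{wb}
\Theta(m,n,3,\lambda,1)\le\fl{\frac14\Big(\frac{3v}4+|[2A_o]|+q-2+2\omega\Big)}=B(m,n,\lambda).
\end{equation}
\end{Lemma}

\begin{proof}
Give weight $1/4$ to the classes of $[A_o]$, weight $3/4$ to those of $[2A_o]$, weight $1$ to the $\omega$ classes that form allowed loops, and weight $1/2$ to all others. An edge meeting $[A_o]$ is either a pair $\{[x],[2x]\}$ with $x\in A_o$ or a triple with exactly two classes in $[A_o]$. Hence every edge of a packing has weight at least $1$. The total weight is the quantity inside the floor.

If $a=0$, then $q=2$ and $|[2A_o]|=\lceil v/8\rceil$. If $a=1$, then $q=4$ and $|[2A_o]|=\lceil v/16\rceil$. For $b=2$ this gives the third and fourth lines of $B$. For $b\ge3$ it gives $\fl{(7v+16\omega)/32}$ and $\fl{(13v+32+32\omega)/64}$. These equal the same two lines, since the numerators are multiples of $8$ and $16$, respectively.
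\end{proof}

\begin{Lemma}\label{parity}
If $(a,b)=(2,3)$, then $F(A)\equiv\omega\pmod3$. If also $\omega=0$, then $\Theta(m,n,3,\lambda,1)\le F(A)/3-1$.
\end{Lemma}

\begin{proof}
Here $v=32h$, $8A=H$, $|[C_i]|=4h$, $|[2C_1]|=|[2C_2]|=h$ and $|[2C_3]|=h+1$. Put $Y=[2A\setminus4A]\cup[H]$. Then $\mu(A)=|Y|+\omega$ and $F(A)=3(13h+1)/2+\omega$.

Suppose that $\omega=0$ and that a packing has size $F(A)/3$. By \eqref{count}, it covers all classes and has $|Y|$ pairs. Every pair meets $Y$. So each class of $Y$ lies in a pair, and no pair has two classes in $Y$. Since $4C_3=H$, every class of $[2C_3]$ is paired with a half.

The halves of classes of $[H]$ lie in $[4A]\cup[2C_3]$. So the pairs covering $[H]$ use $(h-1)/2$ of the $(h+1)/2$ classes of $[4A\setminus H]$. As $4C_1=4C_2=4A\setminus H$, at most one class of $[2C_1]\cup[2C_2]$ is paired with its double. Thus, for some $i\in\{1,2\}$, every class of $[2C_i]$ is paired with a half. Exactly $8h-(2h+1)$ classes of $[C_i]\cup[C_3]$ are therefore covered by triples. This number is odd. But $C_i\cup C_3$ is the complement of a subgroup of index $2$, so every triple contains an even number of these classes, a contradiction.
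\end{proof}

\subsection{Proof of Theorem \ref{main1}}

If $(a,b)=(0,1)$, then $H$ has index $2$, so every edge meets $[H]$, and $|[H]|=(v-2)/4$. If $a\le1$ and $b\ge2$, use Lemma \ref{weight}. In all other cases, Lemmas \ref{mu}(1) and \ref{closed} give
\begin{equation}\label{BF}
B(m,n,\lambda)=\fl{F(A)/3}-\delta,
\end{equation}
and the bound follows from \eqref{general} and Lemma \ref{parity}. \qed

\section{Constructions}\label{constr}

\subsection{A recursive construction}

\begin{Construction}[Quadrupling Construction]\label{quad}
Let $a=b\ge2$. Any packing in $[4A]$ can be extended by $(F(A)-F(4A))/3$ edges to a packing in $[A]$.
\end{Construction}

\begin{proof}
The maps
$$\varphi(x_1,x_2,y)=(-x_2,\,x_1-x_2,\,y),\qquad\psi(x_1,x_2,y)=(x_2-x_1,\,-x_1,\,-2y)$$
are automorphisms of $A$. They satisfy $x+\varphi x+\psi x=0$, $\varphi C_1=C_2$ and $\psi C_1=C_3$. Let $X$ consist of one class from each fibre in $[C_1]$. Take
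$$\{[x],[2x]\}\ \text{ for }[x]\in X\cup\varphi X\cup\psi X,\qquad\{[x],[\varphi x],[\psi x]\}\ \text{ for }[x]\in[C_1]\setminus X.$$
These edges partition $[A\setminus4A]$, and $|[2A\setminus4A]|$ of them are pairs. Three times their number is $|[A\setminus4A]|+|[2A\setminus4A]|$, which is $F(A)-F(4A)$ by Lemma \ref{mu}(3).
\end{proof}

\subsection{Uniform sets and rich systems}

In the rest of this section $b\ge2$, and asymptotic notation refers to a sequence of groups $A$ with $v\to\infty$. All random choices are controlled by the bounded differences inequality (see \cite[Chapter 7]{AS}), in the following form. Consider polynomially many functions of at most $v$ independent trials, each of which changes by $O(1)$ when one trial is changed. Then, with probability $1-o(1)$, all of them are within $v^{2/3}$ of their means. We refer to this as \emph{concentration}.

Let $C$ be a coset of $K$. A set $X\subseteq[C]$ is \emph{uniform} if there is a number $\rho$ such that
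$$\max_\chi\Big|\sum_{x\in C\setminus\{0\}}\big(1_X([x])-\rho\big)\chi(x)\Big|=o(v),$$
where $\chi$ runs over the characters of $A$. This property is unaffected by replacing $C$ with $-C$ or by changing $o(v)$ classes. If $X'\subseteq X$ are both uniform, so is $X\setminus X'$. By concentration, a random partition splits a uniform set into boundedly many uniform sets whose sizes are prescribed up to $o(v)$.

The next lemma, and its use in Step 3 below to cover the unused part of a reservoir, follow an idea of M\"uyesser and Pokrovskiy \cite{MP}.

\begin{Lemma}\label{near}
Let $E_1,E_2,E_3$ be cosets of $K$ with sum $K$. Let $X_i\subseteq[E_i]$ be pairwise disjoint sets whose sizes differ by $o(v)$, at least two of which are uniform. Then all but $o(v)$ of their classes can be covered by disjoint triples that have one class in each $X_i$.
\end{Lemma}

\begin{proof}
It suffices to treat subsequences on which $|X_i|/|K|$ tends to a limit $\rho$, and we may assume $\rho>0$. Form $Y_i\subseteq E_i$ by taking one representative in $E_i$ of each class of $X_i$, chosen at random if there are two. Apart from involutions, all classes of $[E_i]$ have the same number of representatives in $E_i$. So, by concentration, we may assume that all Fourier coefficients of $f_i=1_{Y_i}-\rho1_{E_i}$ are $o(v)$ whenever $X_i$ is uniform.

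Consider the hypergraph of all $\{y_1,y_2,y_3\}$ with $y_i\in Y_i$ and $y_1+y_2+y_3=0$. Its degrees are at most $|K|$, and two vertices lie in at most one edge. Given $i$, write $\{i,j,l\}=\{1,2,3\}$ with $X_j$ uniform. The degree of $y\in Y_i$ is
$$(1_{Y_j}*1_{Y_l})(-y)=\rho|Y_l|+(f_j*1_{Y_l})(-y).$$
By Parseval's identity, $\sum_y|(f_j*1_{Y_l})(y)|^2\le o(v^2)|Y_l|=o(v^3)$. Hence all but $o(v)$ vertices have degree $(1+o(1))\rho^2|K|$, and Theorem \ref{pip} applies.
\end{proof}

Let $U_i\subseteq[C_i]$, $i=1,2,3$, be pairwise disjoint. A \emph{pattern} is a list of at most five conditions
$$[k_jy+c_j]\in U_{i_j}\qquad(k_j\in\{1,2\},\ \ i_j\in\{1,2,3\},\ \ c_j\in\pm C_{i_j})$$
on a variable $y\in K$, such that the ordered pairs $(k_j,2c_j)$ are distinct. By translation, we may equally let the variable run over a coset of $K$. There are $O(v^5)$ patterns. An equation $ky=c$ has at most $k^2$ solutions in $A$. Therefore, for all but $O(1)$ values of $y$, the elements $x_j=k_jy+c_j$ satisfy $12x_j\ne0$ and $2x_i\ne\pm2x_j$ for $i\ne j$, so that their classes lie in different fibres.

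For a constant $\alpha>0$, the system $(U_1,U_2,U_3)$ is \emph{$\alpha$-rich} if every pattern has at least $\alpha v$ solutions. A given class occurs among the $[x_j]$ for at most $2\cdot4\cdot5=40$ values of $y$. So an $\alpha$-rich system has the following property for large $v$:
\begin{itemize}
\item[$(*)$] every pattern has a solution whose classes are distinct and avoid any prescribed set of at most $\alpha v/50$ classes.
\end{itemize}
Call a set of classes \emph{decomposable} if it is a disjoint union of triples, each with one class in each $U_i$.

\begin{Lemma}\label{gadget}
Let $(U_1,U_2,U_3)$ be $\alpha$-rich, with no involution in $U_3$, and let $v$ be large. For any $\sigma_i\in U_i$, $i=1,2,3$, there is a set $Q$ of at most $18$ other classes such that both $Q$ and $Q\cup\{\sigma_1,\sigma_2,\sigma_3\}$ are decomposable. It can be chosen to avoid any prescribed set of at most $\alpha v/100$ classes.
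\end{Lemma}

\begin{proof}
Every choice below is made by $(*)$, avoiding the prescribed set and all classes named earlier. Let $\{i,j\}=\{1,2\}$. A \emph{switch} for distinct classes $[x],[x']\in U_i$ is a set $P$ of other classes such that $P\cup\{[x]\}$ and $P\cup\{[x']\}$ are both decomposable. We first find a switch with at most $8$ classes. The point is that $[z]$ and $[z+x]$ form a triple both with $[x]$ and with $[2z+x]$. Choose $x,x'\in C_i$ as in Proposition \ref{basic}(1).

\textbf{Case 1:} $x-x'=2t$ with $t\in K$. Choose $z\in C_3$ with
$$[z],\,[z+t]\in U_3,\qquad[z+x],\,[z+t+x']\in U_j,\qquad[2z+x]\in U_i.$$
This is a pattern: the doubles of $0,t,x,t+x'$ are $0,x-x',2x,x+x'$, which are distinct because $x\ne\pm x'$ and $2x,2x'\ne0$. Let $P$ consist of these five classes. Since $(z+t)+(z+t+x')=2z+x$, the required decompositions are
\begin{align*}
P\cup\{[x]\}&=\{[x],[z],[z+x]\}\cup\{[2z+x],[z+t],[z+t+x']\},\\
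P\cup\{[x']\}&=\{[2z+x],[z],[z+x]\}\cup\{[x'],[z+t],[z+t+x']\}.
\end{align*}

\textbf{Case 2:} $x-x'\in2C_3$. Choose $z\in C_3$ with $[z]\in U_3$, $[z+x]\in U_j$ and $[x'']\in U_i$, where $x''=2z+x$. Then $x''-x'\in2K$, so Case 1 gives a switch $P'$ for $[x''],[x']$. The set $P'\cup\{[z],[z+x],[x'']\}$ is a switch for $[x],[x']$.

Now let $\sigma_3=[d]$ with $d\in C_3$. As $2d\ne0$, we can choose $x\in C_1$ with $\tau_1=[x]\in U_1$ and $\tau_2=[x+d]\in U_2$. Take switches $P_i$ for $\sigma_i,\tau_i$, $i=1,2$. Then $Q=P_1\cup P_2\cup\{\tau_1,\tau_2\}$ is decomposable. So is $Q\cup\{\sigma_1,\sigma_2,\sigma_3\}$, being the union of $P_1\cup\{\sigma_1\}$, $P_2\cup\{\sigma_2\}$ and $\{\tau_1,\tau_2,\sigma_3\}$.
\end{proof}

These small sets are assembled by Montgomery's method, along the lines of \cite[Lemma 2.2]{NP}.

\begin{Lemma}\label{absorb}
Under the hypotheses of Lemma \ref{gadget}, there are a constant $\beta=\beta(\alpha)>0$, a set $W\subseteq U_1\cup U_2\cup U_3$ and a $\beta$-rich system $(Z_1,Z_2,Z_3)$ with $Z_i\subseteq W\cap U_i$, such that deleting any $r=\fl{\beta v/200}$ classes from each $Z_i$ makes $W$ decomposable. In particular, the three numbers $|W\cap U_i|$ are equal.
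\end{Lemma}

\begin{proof}
Patterns with one condition show that $|U_i|\ge\alpha v/2$. Put $\eta=\alpha/10^6$, and place each class of $U_i$ in $Z_i$ independently with probability $\eta v/|U_i|\ge\eta$. By concentration, after deleting $o(v)$ classes we may assume that the $Z_i$ have a common size $\eta v+o(v)$ and form a $\beta$-rich system, where $\beta=\eta^5\alpha/2$. Write this size as $k+r$; then $r\le k$.

For each $i\in\{1,2,3\}$ take a copy of the graph of Lemma \ref{template}. Identify its set $Z$ with $Z_i$, its set $Y$ with $2k$ new classes of $U_i$, and each vertex of $X$ with two new classes, one from each of the other two sets $U_j$. Every edge $e$ of these graphs now specifies one class in each of $U_1,U_2,U_3$. Choose a set $Q_e$ for these three classes by Lemma \ref{gadget}, disjoint from everything chosen before. Let $W$ be the set of all the classes involved. All choices are possible, since
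$$|W|\le3(2k+2k+6k+18\cdot120k)=6510k<\alpha v/100.$$
After $r$ classes are deleted from each $Z_i$, each of the three graphs has a perfect matching. For an edge $e$ of these matchings, decompose $Q_e$ together with its three classes. For every other edge, decompose $Q_e$ alone.
\end{proof}

\subsection{A completion construction}

\begin{Construction}[Completion Construction]\label{complete}
Let $b\ge2$ and let $v$ be sufficiently large. There is a set $R\subseteq[C_3]$ with $|R|\le v/1000$, containing no whole fibre and no class $[x]$ with $12x=0$, for which the following holds. Suppose that
\begin{enumerate}
\item[$(1)$] $T\subseteq[2A_o]$ omits at most two classes of $[2A_o]$, and $|T\cap[2C_1]|=|T\cap[2C_2]|$;
\item[$(2)$] $R\subseteq D\subseteq[K\cup C_3]\setminus T$ and $|D|=s$, where $s=\fl{(v/4-|T|)/2}$;
\item[$(3)$] $|D\setminus[C_3]|$ is even, and $D$ contains no involution if $a=0$.
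\end{enumerate}
Then there is a packing of $|T|$ pairs and $s$ triples that covers exactly $T\cup D$ and $|T|+2s$ classes of $[A_o]$.
\end{Construction}

\begin{proof}
It suffices to consider an arbitrary sequence of groups with $v\to\infty$, to choose $R$ for each, and to find the packing for large $v$ given an arbitrary sequence of admissible $T,D$.

\medskip\noindent\textbf{Step 1: random choices.} Put $\varepsilon=10^{-4}$. In each fibre, independently, mark one class uniformly at random. For $i=1,2$ let $S_i$ be the set of unmarked classes of $[C_i]$. When $(a,b)=(0,2)$, instead assign each unmarked class of $[A_o]$ to $S_1$ or $S_2$ by a fair coin. Form $U_i\subseteq S_i$ by keeping classes independently, with a fixed probability chosen so that $U_i$ has expected size $\varepsilon v$. In the same way choose a set $R$ of expected size $3\varepsilon v$ among the unmarked classes $[x]\in[C_3]$ with $12x\ne0$. Keep each class of $R$ with probability $1/3$ to form $U_3$. This is possible because $S_1$, $S_2$ and the set from which $R$ is drawn have expected size at least $v/32-O(1)$.

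Choices in different fibres are independent. For each of the six sets, all but $O(1)$ classes of the relevant $[C_i]$ have the same probability of belonging to it, and this probability exceeds $\varepsilon$. So each pattern has at least $\varepsilon^5(v/8-O(1))$ solutions in expectation. By concentration, with one trial for each fibre, we can fix an outcome in which all six sets are uniform, $(U_1,U_2,U_3)$ is $(\varepsilon^5/9)$-rich, and
$$|U_i|=\varepsilon v+o(v),\qquad|R|=3\varepsilon v+o(v),\qquad|S_1|=|S_2|+o(v).$$
The set $R$ has the required properties and does not depend on $T$ or $D$.

\medskip\noindent\textbf{Step 2: the pairs.} Pair each class of $T$ with its marked half. Add the at most two unused marked classes of $[A_o]$ to $S_1$ or $S_2$, keeping $S_i\subseteq[C_i]$. Then $|S_1|+|S_2|=v/4-|T|$. We make the two sizes differ by at most one, using Proposition \ref{basic}(2).
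\begin{itemize}
\item If $a\ge2$, or if $a=0$ and $b\ge4$, then $|S_i|=v/8-|T\cap[2C_i]|$, so the sizes are equal by (1).
\item If $a=1$ or $(a,b)=(0,3)$, move the mark between $[C_1]$ and $[C_2]$ in $o(v)$ fibres, and change the pairs accordingly. Each move changes $|S_1|-|S_2|$ by $2$, and linearly many moves are available in each direction.
\item If $(a,b)=(0,2)$, move $o(v)$ classes between $S_1$ and $S_2$.
\end{itemize}
Discard one class if necessary, so that $|S_1|=|S_2|=s$, and replace $U_i$ by $U_i\cap S_i$ for $i=1,2$. Only $o(v)$ classes have changed. So all sets remain uniform, and $(U_1,U_2,U_3)$ is $\alpha$-rich with $\alpha=\varepsilon^5/10$.

It remains to partition $S_1\cup S_2\cup D$ into triples. Put $S_3=D\cap[C_3]$, and split $D\setminus[C_3]\subseteq[K]$ into sets $D_1,D_2$ of equal size. Call a triple \emph{legal} if it has one class in each of $S_1,S_2,S_3$, or if it has one class in $D_i$ and two in $S_i$ for some $i\in\{1,2\}$. Since $|S_i|-2|D_i|=|S_3|$ for $i=1,2$, we have:
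\begin{itemize}
\item[$(**)$] a packing of legal triples that covers $D_1\cup D_2$ leaves equally many classes uncovered in $S_1$, $S_2$ and $S_3$.
\end{itemize}

We first cover the involutions in $D$, of which there are at most three. If there is one, then $a\ge1$ and $q=4$. So for $i=1,2$, more than two thirds of the elements of $C_i=-C_i$ have their class in $S_i\setminus U_i$. For an involution $d$ with $[d]\in D_i$, linearly many $x\in C_i$ therefore satisfy $[x],[x+d]\in S_i\setminus U_i$. If $[d]\in S_3$, linearly many $x\in C_1$ satisfy $[x]\in S_1\setminus U_1$ and $[x+d]\in S_2\setminus U_2$. Hence the involutions in $D$ can be covered by a packing $\M_0$ of at most three legal triples that avoids $U_1\cup U_2\cup U_3$.

\medskip\noindent\textbf{Step 3: covering almost everything.} Take $W$, $Z_i$, $\beta$ and $r$ from Lemma \ref{absorb}, and put $u=|U_1\setminus W|$. Then $|U_2\setminus W|=u+o(v)$. The set $R\setminus U_3$ is uniform and has size at least $2u-o(v)$. So it contains disjoint uniform sets $R_1,R_2$ of size $u+o(v)$. Put $D_0=S_3\setminus(W\cup R_1\cup R_2)$. For $i=1,2$ we have
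$$s=|W\cap U_3|+2u+|D_0|+2|D_i|+o(v),\qquad|U_i|=|W\cap U_3|+u+o(v).$$
Thus the uniform set $S_i\setminus U_i$ can be split into uniform sets $P_i,P_i^0,P_i',P_i''$ whose sizes are $u,|D_0|,|D_i|,|D_i|$, up to $o(v)$. Apply Lemma \ref{near} with the cosets $C_1,C_2,C_3$ to
$$(U_1\setminus W,\ P_2,\ R_1),\qquad(P_1,\ U_2\setminus W,\ R_2),\qquad(P_1^0,\ P_2^0,\ D_0),$$
and with the cosets $C_i,-C_i,K$ to $(P_i',P_i'',D_i)$ for $i=1,2$. Delete the $O(1)$ resulting triples that meet $\M_0$, and add $\M_0$. This gives a packing of legal triples that avoids $W$ and covers all but $o(v)$ of the other classes of $S_1\cup S_2\cup D$, including all involutions in $D$.

\medskip\noindent\textbf{Step 4: covering the rest.} Take the uncovered classes $[c]$ outside $W$ one at a time. If $[c]\in S_i$ with $c\in C_i$, write $\{i,j,l\}=\{1,2,3\}$ and choose $x\in C_j$ with $[x]\in Z_j$ and $[x+c]\in Z_l$. If $[c]\in D_i$ with $i\in\{1,2\}$, choose $x\in C_i$ with $[x],[x+c]\in Z_i$. These are patterns because $2c\ne0$. By $(*)$ for $(Z_1,Z_2,Z_3)$, the resulting legal triples can be chosen disjoint.

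All uncovered classes now lie in $W$. By $(**)$ and the last assertion of Lemma \ref{absorb}, the same number of classes has been used from each $Z_i$, and this number is $o(v)$. Continue in the same way with unused classes $[c]\in Z_1$ until exactly $r$ classes of each $Z_i$ have been used. Property $(*)$ permits this, since $3r<\beta v/50$. What remains of $W$ is decomposable by Lemma \ref{absorb}.
\end{proof}

\section{Determination of $\Theta(m,n,3,\lambda,1)$}\label{det}

\subsection{Proof of Theorem \ref{main2}}

Let $a=b$. By \eqref{BF} we need a packing of size $\fl{F(A)/3}$. If $a\ge2$ and $[4A]$ has a packing of size $\fl{F(4A)/3}$, then Construction \ref{quad} provides one. By induction it is therefore enough to treat $a\le1$. The case $a=1$ is Theorem \ref{old}. If $a=0$, the packing of Lemma \ref{mu}(1) attains $\mu(H)$ and leaves $\kappa-\omega\le2$ classes uncovered. Its size is $\fl{F(H)/3}$ by \eqref{count}. \qed

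\subsection{Proof of Theorem \ref{main3}}

In the next two lemmas $v$ is sufficiently large, $R$ is the set given by Construction \ref{complete}, and all implied constants are absolute.

\begin{Lemma}\label{small-a}
If $a\le1$ and $b\ge2$, then there is a packing of size $B(m,n,\lambda)$.
\end{Lemma}

\begin{proof}
Let $T=[2A_o]$, except that $T=[2A_o]\setminus\{[2e_2]\}$ if $(a,b)=(0,3)$. Condition (1) of Construction \ref{complete} holds by Proposition \ref{basic}(2),(3). Put
$$t=v/4-|T|,\qquad s=\fl{t/2},\qquad E=[A]\setminus([A_o]\cup T),\qquad g=\fl{(|E|-s-\omega)/2}.$$
Then $|E|=t+(q-2)/2$. So $g=v/32+O(1)$ if $a=0$, and $g=3v/64+O(1)$ if $a=1$.

If $a=0$, then $[4A]\subseteq E$ contains $v/24-O(1)$ disjoint pairs, by Lemma \ref{closed} applied to $4A$. If $a=1$, then $2C_3=4A$, and pairing each class of $[4A]$ with a half in $[C_3]$ gives $v/16-O(1)$ disjoint pairs in $E$. In both cases $E\setminus R$ contains a family $\mathcal P$ of at least $g+v/200$ disjoint pairs.

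Choose the following $O(1)$ objects inside $E\setminus R$, pairwise disjoint:
\begin{enumerate}
\item[(i)] $\omega$ loops;
\item[(ii)] the pair $\{[2^{b-2}e_2],[2^{b-1}e_2]\}$, if $a=0$ and $b\ge3$;
\item[(iii)] one class to be left uncovered, if $|E|-s-\omega$ is odd;
\item[(iv)] two spare pairs $\{[x],[2x]\}$, one with $x\in8A$ and one with $x\in C_3$, if $(a,b)\ne(0,2)$.
\end{enumerate}
Form a packing of $\omega$ loops and $g$ pairs from (i), (ii), one of the spare pairs if they are present, and members of $\mathcal P$ disjoint from all these objects. Let $D$ be the set of classes of $E$ that it does not cover, other than the class in (iii). Then $|D|=s$ and $R\subseteq D$.

The only class of $E$ outside $[K\cup C_3]$ is $[2e_2]$, when $(a,b)=(0,3)$, and it is covered by (ii). If $a=0$, the involution lies in $T$ or is covered by (ii). The two spare pairs have two classes and one class outside $[C_3]$, respectively. So one of the two choices makes $|D\setminus[C_3]|$ even. If $(a,b)=(0,2)$, then $D\setminus[C_3]$ is empty.

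Construction \ref{complete} now extends the packing to one of size
$$|T|+s+\omega+g=|T|+\fl{\frac{3t+q-2+2\omega}4}=\fl{\frac14\Big(\frac{3v}4+|T|+q-2+2\omega\Big)}.$$
If $T=[2A_o]$, this is the bound \eqref{wb}. If $(a,b)=(0,3)$, it is $\fl{(7h-1+2\omega)/4}$, which equals the bound $\fl{(7h+2\omega)/4}$ because $h$ is odd.
\end{proof}

\begin{Lemma}\label{large-a}
If $a\ge2$, then there is a packing of size $B(m,n,\lambda)$.
\end{Lemma}

\begin{proof}
Take a packing $\N$ of loops and pairs in $[4A]$ that attains $\mu(4A)$. Pair each class of $[2C_3]$ with a half in $[C_3]\setminus R$, which is possible because $R$ contains no whole fibre. Let $J$ and $L$ be the sets of uncovered classes of $[C_3]$ and $[4A]$, so that $|J|=v/8-|[2C_3]|$.

In each of three cases we choose $T$ and $c\in\{0,2\}$, and make small changes to the packing and to $J$ and $L$, so that $T$ satisfies condition (1) of Construction \ref{complete} and
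\begin{equation}\label{JL}
v/4-|T|=2s,\qquad|J|=s-c,\qquad|L|\ge c,\qquad R\subseteq J.
\end{equation}
The sizes are read off from Proposition \ref{basic}(3).

\textbf{Case 1:} $a\ge3$ or $a=b=2$. Take $T=[2A_o]$ and $c=0$.

\textbf{Case 2:} $a=2$ and $b\ge4$. The set $4C_1=4C_2=4A\setminus8A$ has $v/64$ classes. Every pair of $\N$ that meets it also meets $[8A\setminus16A]$, which has $v/128+O(1)$ classes. So $L$ contains at least four classes of $[4A\setminus8A]$. Choose $g_i\in2C_i$, $i=1,2$, such that $[2g_1]$ and $[2g_2]$ are distinct classes of $L$. Add the two pairs $\{[g_i],[2g_i]\}$ and remove the classes $[2g_i]$ from $L$. Take $T=[2A_o]\setminus\{[g_1],[g_2]\}$ and $c=2$. Here $s=3v/32+1$ and $|J|=3v/32-1$.

\textbf{Case 3:} $(a,b)=(2,3)$. Take $T=[2A_o]$ and $c=2$. Here $s=3h$ and $|J|=3h-1$. Remove from $J$ one class outside $R$; it will stay uncovered. Choosing $\N$ as in Lemma \ref{mu}(2) gives $|L|=1+\omega$. If $\omega=0$, delete one pair from $\N$, so that $|L|=3$.

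Now put $t=\fl{(|L|-c)/3}$, so that $t\le v/96+O(1)$. We cover $t$ classes $[d]\in L$, one at a time, by disjoint triples $\{[d],[z],[z+d]\}$ with $[z],[z+d]\in J\setminus R$. At any stage the number of unavailable classes of $[C_3]$ is at most
$$\frac v{32}+\frac v{48}+\frac v{1000}+O(1)<\frac v{18}.$$
Each of them excludes at most four of the $v/4$ elements $z\in C_3$, and $[z]=[z+d]$ for at most four $z$. So a choice always exists.

Let $D$ consist of the remaining $s-c-2t$ classes of $J$ and $c+2t$ of the remaining $|L|-t$ classes of $L$. Construction \ref{complete} applies, and by \eqref{JL} it covers all of $[A_o]$. Let $\M$ be the resulting packing in $[A]$.

In Cases 1 and 2 it has $2N_1+N_2=\mu(4A)+|[2A\setminus4A]|=\mu(A)$ and $\ell=|L|-c-3t\le2$. In Case 3 with $\omega\in\{1,4\}$ it has $2N_1+N_2=\mu(A)$ and $\ell=1$. In all these cases $|\M|=\fl{F(A)/3}$ by \eqref{count}. In Case 3 with $\omega=0$ it has $2N_1+N_2=\mu(A)-1$ and $\ell=2$, so $|\M|=F(A)/3-1$. The lemma follows from \eqref{BF}.
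\end{proof}

If $(a,b)=(0,1)$, the packing of Lemma \ref{mu}(2) has size $(v-2)/4$, as in \cite{SK}. The case $a=b=1$ is Theorem \ref{old}. All other cases with $mn$ even are covered by Lemmas \ref{small-a} and \ref{large-a}. Together with Theorem \ref{main1}, this proves Theorem \ref{main3}. \qed

\section{Concluding remarks}\label{concl}

By Theorem \ref{main3}, the conjecture of \cite{PFWW} holds for all large $mn\equiv0\pmod4$ such that one of $m,n$ is not divisible by $4$. If instead $4\mid m$, $4\mid n$ and $64\mid mn$, then the last five lines of Theorem \ref{main1} give
$$\Theta(m,n,3,\lambda,1)\le\frac{155}{768}\,mn+O(1),$$
the largest coefficient occurring for $(a,b)=(2,4)$ and $(2,5)$. The conjectured value is $\frac{156}{768}mn+O(1)$, so the conjecture fails for all large such $mn$. The ratio $\Theta(m,n,3,\lambda,1)/mn$ tends to $1/5$ as $a\to\infty$. Theorem \ref{main2} supplies explicit instances: $\Theta(8,24,3,2,1)=38$, against the conjectured $39$, and
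$$\Theta(2^a,2^a,3,\lambda,1)=\lceil4^a/5\rceil\qquad\text{for all }a\ge1.$$

Two questions are left open. First, no value of $v_0$ has been computed, and the proof would give a very large one. Some threshold is necessary, since $B(m,n,\lambda)$ is not attained for $(m,n)=(2,4)$, $(3,12)$ or $(1,64)$ (see \cite{PFWW}). The finite list of exceptions is not known. Second, for odd $mn$ with $\kappa>\omega+2$, only an upper bound is proved here. That case includes the problem of optimal conflict-avoiding codes of odd length and weight three \cite{FLS}.

\end{document}
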